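# A Short Proof that Model Counting for 2-DQBF is #EXP-Complete

Claude

*Autonomous unpublished manuscript*

## Abstract

In a dependency quantified Boolean formula (DQBF), each existential variable comes with a list of the universal variables it may read. Fung, Cheng, Jiang, Slivovsky and Tan proved that counting the models of a DQBF is #EXP-complete even with only two existential variables. Their proof lifts an inclusion–exclusion reduction from #SAT to #2-SAT to exponentially large formulas.

We give a direct proof that starts from Turing machines. Two formulas, differing in one constant, count partial computation tables whose entries carry one extra bit. Flipping that bit after the first missing entry matches up the incomplete tables, so the difference of the two counts is the number of accepting runs. The argument also covers uniform $k$-DQBF for every $k\ge2$, and reduces #DQBF to two instances of #2-DQBF in linear time.

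## 1 Introduction

DQBF extends quantified Boolean formulas by allowing arbitrary dependencies between existential and universal variables. Its satisfiability problem is NEXP-complete (Peterson and Reif 1979), and becomes PSPACE-complete for 2-DQBF, the fragment with two existential variables (Fung and Tan 2023). Fung et al. (2026) showed that this drop does not occur for counting: #2-DQBF is #EXP-complete. This is an exponential-time counterpart of the #P-completeness of #2-SAT (Valiant 1979).

Their proof has three stages.

1. A parsimonious reduction of Fung and Tan (2023) turns a machine into a 3-DQBF, which is viewed as an exponentially large CNF formula.
2. A reduction of Bannach et al. (2025) writes the number of models of a CNF formula as a difference of two #2-SAT values. It applies inclusion–exclusion to the falsified clauses, tracks their parity with six new variables per clause, and shows that the unintended models cancel.
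3. This reduction is transferred to DQBF, either through a lemma on projections or through an explicit encoding whose existential variables are then merged into two.

In this paper we replace the last two stages by one bijection, and the first by a plain computation table. The proof uses no inclusion–exclusion, parity gadget, expansion or projection.

The idea is as follows. A 2-DQBF can describe a set of table entries in which every two entries are compatible. It cannot demand that every position of the table be filled, so it also counts incomplete tables. To remove these, we arrange the positions in a line and give each entry a colour, 0 or 1. Neighbouring entries must have the same colour. The first position must have colour 0, and the last must have a prescribed colour $j$. A complete table then exists only for $j=0$. For an incomplete table the value of $j$ makes no difference, because all colours after the first gap can be flipped. Subtracting the count for $j=1$ from the count for $j=0$ leaves exactly the complete tables.

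**Related work.** The closest work is that of Bannach et al. (2025), from which we take the plan of subtracting two nearly identical counts whose unintended models cancel. The same authors later simplified their reduction (Bannach et al. 2026). As they summarise it, that version passes by inclusion–exclusion to #2-SAT with weights $\pm1$, removes the weights using parity constraints, and discards the clauses of size four by symmetry. It could replace stage 2 above, but would leave stages 1 and 3 in place. Earlier, Curticapean (2016) expressed a signed count of perfect matchings as a difference of two unweighted counts.

Our colouring is the twist of Cai, Fürer and Immerman (1992) in its simplest form, on a path. Curticapean (2024) used products with their graphs in place of inclusion–exclusion for counting homomorphisms. The computation table goes back to Cook (1971), and we force two Skolem functions to coincide in the same way as Fung et al. (2026). To our knowledge, the new step is to apply the twist directly to partial solutions, in Lemma 2.

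## 2 Preliminaries

**Notation.** Let $\mathbb B=\{0,1\}$. We identify $\mathbb B^n$ with the integers $0,\dots,2^n-1$. Barred letters denote vectors of Boolean variables, and each occurrence of a variable counts as one symbol.

For vectors of length $n$, equality with another vector or with a constant has a formula of size $O(n)$. So does $\bar u'=\bar u+1$, without wrap-around. That formula says that the lowest bit changes, each higher bit changes exactly when the bit below it goes from 1 to 0, and the highest bit does not go from 1 to 0.

**Poly-monious reductions.** We use the reductions of Fung et al. (2026). A *poly-monious reduction* from $F$ to $G$ consists of a fixed polynomial $P(s_1,\dots,s_t)$ and a polynomial-time map $w\mapsto(v_1,\dots,v_t)$ such that $F(w)=P(G(v_1),\dots,G(v_t))$. Like them, we need only $P=s_1-s_2$.

**#EXP-complete functions.** The class #EXP consists of the functions that count the accepting runs of a nondeterministic Turing machine with running time $2^{\mathrm{poly}(|w|)}$. A member of the class is *#EXP-complete* if every member has a poly-monious reduction to it.

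**DQBF.** A *$k$-DQBF* is a formula
$$
\Psi\;=\;\forall\bar x\ \exists y_1(\bar z_1)\cdots\exists y_k(\bar z_k)\ \ \psi, \tag{1}
$$
where each $\bar z_i$ is a subvector of $\bar x$ and the *matrix* $\psi$ is a Boolean formula in $\bar x,y_1,\dots,y_k$. A *model* is a tuple of Skolem functions $f_i:\mathbb B^{|\bar z_i|}\to\mathbb B$ such that setting $y_i=f_i(\bar z_i)$ makes $\psi$ true for every value of $\bar x$. The formula is *uniform* if $f_1=\dots=f_k$ in each of its models. The problem #$k$-DQBF asks for the number $\#\Psi$ of models.

**Pair constraints.** A *pair constraint* is a Boolean formula $\rho(\bar u,\bar v,\bar u',\bar v')$ with $|\bar u|=|\bar u'|=n$ and $|\bar v|=|\bar v'|=m$, given together with its list of variables. We call the elements of $\mathbb B^n$ *positions* and those of $\mathbb B^m$ *labels*. A *solution* is a function $g:\mathbb B^n\to\mathbb B^m$ such that
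$$
\rho\big(p,g(p),p',g(p')\big)\quad\text{holds for all positions }p,p',
$$
including $p=p'$. We write $\#\rho$ for the number of solutions.

## 3 Complexity of #2-DQBF

We first express accepting runs as the solutions of a pair constraint. This is the usual computation table, written out so that the proof is self-contained.

**Lemma 1.** *For every $F$ in #EXP, there is a polynomial-time algorithm that maps a word $w$ to a pair constraint $\rho$ with $\#\rho=F(w)$.*

*Proof.* Fix a machine $M$ for $F$. We may assume that it has one tape with cells $0,1,2,\dots$, that its head starts on cell 0 and never tries to move left of it, and that it accepts by halting in a state $q_{\rm acc}$. The standard simulations that achieve this add no nondeterministic choices, so they preserve the number of accepting runs.

Let $T=2^r>|w|$ bound the running time on $w$, with $r$ polynomial in $|w|$. For each tape symbol, add one transition that lets $M$ idle in $q_{\rm acc}$. Then $F(w)$ is the number of runs that have exactly $T$ steps, numbered $0,\dots,T-1$, and end in $q_{\rm acc}$. These steps scan only cells below $T$.

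A position is a pair $(t,i)$ with $0\le t,i<T$. A label encodes a triple $(a,h,\delta)$, where $a$ is a tape symbol, $0\le h<T$, and $\delta$ is a transition. Each triple has one code. The intended meaning is that, just before step $t$, cell $i$ holds $a$ and the head is on cell $h$, and that step $t$ uses $\delta$. We write $\delta=(q,s,q^+,s^+,d)$ for the transition that reads $s$ in state $q$, enters $q^+$, writes $s^+$ and moves by $d\in\{-1,0,1\}$.

Given a position $(t,i)$ with label $(a,h,\delta)$ and a second, primed, position and label, $\rho$ says that both labels are legal codes and that the following hold.

- **(R1)** If $t=0$, then $h=0$, $q$ is the initial state, and $a$ is the initial content of cell $i$.
- **(R2)** If $i=h$, then $a=s$.
- **(R3)** If $t'=t$, then $h'=h$ and $\delta'=\delta$.
- **(R4)** If $t'=t+1$ and $i'=i$, then $h'=h+d$ and $q'=q^+$. Moreover, $a'=s^+$ if $i=h$, and $a'=a$ otherwise.
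- **(R5)** If $t=T-1$, then $q^+=q_{\rm acc}$.

Condition (R1) lists the $|w|$ input cells and assigns the blank to all others. As $M$ is fixed, $\rho$ is a Boolean combination of $O(|w|+1)$ equality and successor tests, and can be written in polynomial time.

Each accepting run gives a solution through the intended meaning. Different runs differ in some transition, so they give different solutions.

Conversely, let $g$ be a solution. By (R3), all labels in row $t$ have the same head position $h_t$ and the same transition $\delta_t$. Let $C_t$ be the configuration whose head is on $h_t$, whose state is the source state of $\delta_t$, and whose tape holds the symbols of row $t$ followed by blanks. By (R1), $C_0$ is the initial configuration. By (R2) at position $(t,h_t)$, the transition $\delta_t$ applies in $C_t$, and by (R4) it leads to $C_{t+1}$ when $t<T-1$. By (R5), the last transition enters $q_{\rm acc}$. So $\delta_0,\dots,\delta_{T-1}$ is an accepting run, and $g$ is the solution that it gives. ∎

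The next lemma is the heart of the proof.

**Lemma 2.** *From a pair constraint $\rho$, one can compute in linear time two uniform 2-DQBFs $\Phi_0$ and $\Phi_1$ with $\#\rho=\#\Phi_0-\#\Phi_1$.*

*Proof.* Let $N=2^n-1$ be the last position. An *item* is a triple $(p,\ell,c)$ consisting of a position, a label and a *colour* $c\in\mathbb B$. For $j\in\mathbb B$, call a set of items *$j$-valid* if every two of its members $(p,\ell,c)$ and $(p',\ell',c')$, equal or not, satisfy the following.

- **(V1)** $\rho(p,\ell,p',\ell')$ holds, and if $p'=p$ then $\ell'=\ell$.
- **(V2)** If $p'=p$ or $p'=p+1$, then $c'=c$.
- **(V3)** If $p=0$ then $c=0$, and if $p=N$ then $c=j$.

Let $\bar x$ and $\bar x'$ be vectors of $n+m+1$ variables, each ranging over items. The three conditions form a formula $\theta_j(\bar x,\bar x')$ of size $O(|\rho|+n+m)$. Define
$$
\Phi_j\;:=\;\forall\bar x\,\forall\bar x'\ \exists y(\bar x)\,\exists y'(\bar x')\quad
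\big(\bar x=\bar x'\to y=y'\big)\ \land\ \big((y\land y')\to\theta_j\big).
$$
The first conjunct says that the two Skolem functions are the same function $f$, so $\Phi_j$ is uniform. The second then says that $f^{-1}(1)$ is $j$-valid. Hence $\#\Phi_j$ is the number of $j$-valid sets.

Call a set of items *full* if every position occurs in it. We count the full sets and the others separately.

*Full sets.* In a full $j$-valid set, position 0 has colour 0 by (V3), and (V2) carries this colour to every position up to $N$. So no full set is 1-valid. By (V1), the full 0-valid sets are exactly the sets $\{(p,g(p),0):0\le p\le N\}$ with $g$ a solution of $\rho$. There are $\#\rho$ of them.

*Other sets.* Suppose that $S$ is not full, and let $e$ be the least position missing from it. Obtain $S^*$ by flipping the colour of every item whose position is greater than $e$. The same positions occur in $S$ and $S^*$, so $S^{**}=S$. If $S$ is $j$-valid, then $S^*$ is $(1-j)$-valid:

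- Condition (V1) does not mention colours.
- Two items at equal or consecutive positions lie on the same side of $e$, because neither is at $e$. Both or neither are flipped, so (V2) is preserved.
- An item at position 0 is not flipped. An item at position $N$ is flipped, because its presence implies $e<N$. So (V3) holds with $1-j$ in place of $j$.

Thus $S\mapsto S^*$ is a bijection between the 0-valid and the 1-valid sets that are not full. These cancel in the difference, leaving $\#\Phi_0-\#\Phi_1=\#\rho$. ∎

The two lemmas give the main result of Fung et al. (2026, Theorem 6).

**Theorem 3.** *#2-DQBF is #EXP-complete.*

*Proof.* A nondeterministic machine can guess the truth tables of the Skolem functions and test the matrix on every assignment to the universal variables. It takes exponential time and has one accepting run per model, so the problem is in #EXP. For any $F$ in #EXP, Lemmas 1 and 2 map $w$ in polynomial time to 2-DQBFs with $F(w)=\#\Phi_0-\#\Phi_1$. This is a poly-monious reduction. ∎

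Their extension to uniform formulas (Corollary 7 of their paper), on which they base their results for first-order model counting, needs no separate reduction.

**Corollary 4.** *For each $k\ge2$, the problem #$k$-DQBF is #EXP-complete, and it stays so on uniform formulas.*

*Proof.* Membership is shown as in Theorem 3. For hardness, add to $\Phi_j$ the existential variables $y_3(\bar x),\dots,y_k(\bar x)$ and the conjuncts $y_i=y$. The formula remains uniform and has the same number of models. ∎

We also recover their explicit reduction from arbitrary DQBF (Lemma 5 of their paper), which takes time $O(k^2|\psi|)$. Ours is linear in the length of the input, and this length is $O(k|\psi|)$ when every variable occurs in the matrix.

**Corollary 5.** *From any DQBF $\Psi$, one can compute in linear time two uniform 2-DQBFs $\Phi_0$ and $\Phi_1$ with $\#\Psi=\#\Phi_0-\#\Phi_1$.*

*Proof.* Let $\Psi$ be as in (1), and put $\bar y=(y_1,\dots,y_k)$. Using primed copies of the variables, define
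$$
\rho(\bar x,\bar y,\bar x',\bar y')\;:=\;\psi(\bar x,\bar y)\ \land\ \bigwedge_{i=1}^k\big(\bar z_i=\bar z_i'\to y_i=y_i'\big).
$$
A function $g=(g_1,\dots,g_k)$ is a solution exactly when each $g_i$ depends only on $\bar z_i$ and $\psi(\bar x,g(\bar x))$ is always true. Hence $\#\rho=\#\Psi$, and Lemma 2 applies. ∎

## 4 Concluding Remarks

The #EXP-hardness of #2-DQBF follows from a computation table and a single colour flip. If the hardness of general #DQBF under parsimonious reductions is taken as known, as in the original proof, then Lemma 1 can be omitted: Lemma 2 and the formula in Corollary 5 suffice.

The bijection works for any number of positions, so it also applies to ordinary #3-SAT. Assume that every variable occurs in a clause. Take the clauses as positions, label each by a satisfying assignment to its own variables, and require labels to agree on shared variables. With one Boolean variable per item, the $j$-valid sets are the models of a 2-CNF formula that has only negative literals. This reproves that #3-SAT is a difference of two monotone #2-SAT values (Bannach et al. 2025). Their reduction also has linear size and controls treewidth, which we do not claim for this one.
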